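\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def \de {\partial}
\def \la {\langle}
\def \ra {\rangle}
\def \a {\alpha}
\def \b {\beta}
\def \g {\gamma}
\def \C {\mathbb{C}}
\def \CH {\mathbb{CH}^n}
\def \DD {\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Liebmann and Jellett theorems for geodesic spheres\\ in the complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small We prove that a closed horospherically convex hypersurface of constant mean curvature in the complex hyperbolic space $\CH$ is a geodesic sphere, in every dimension $n\geq 2$ and for every value of the mean curvature. The convexity we actually need is weaker than the horospherical one, and it can be replaced by a quantitative form of starshapedness. No symmetry, stability or Hopf condition is assumed. The results follow from a weighted divergence identity which measures the distance from the second fundamental form of a geodesic sphere.}

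\vspace{5mm}

\section{Introduction}

\noindent Let $\CH$, $n\geq 2$, be the complex hyperbolic space of holomorphic sectional curvature $-4$, with metric $\la\cdot,\cdot\ra$ and complex structure $J$. We study the smooth, closed, connected, immersed real hypersurfaces $M$ of $\CH$ which solve
\begin{equation}\label{cmc}
\tr h=H\qquad\mbox{ on }M
\end{equation}
for a constant $H$. Here $h$ is the shape operator, that is the covariant derivative of a unit normal field $N$. The Aleksandrov problem in $\CH$ asks whether the embedded solutions of \eqref{cmc} are geodesic spheres. In the Euclidean space the theorem of Aleksandrov \cite{A} was preceded by those of Jellett \cite{Je} for starshaped surfaces and of Liebmann \cite{Li} for convex ones. Our purpose is to obtain counterparts of these two results. We first describe the model solutions and state the theorems, and we explain in Subsection \ref{motiv} why the classical arguments do not apply.

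\vskip 0.4cm

\noindent Every real hypersurface carries the unit tangent field $T=JN$ and the $1$-form $\eta=\la\cdot,T\ra$. Tangent vectors in $\ker\eta$ are called horizontal. With respect to the outer normal, a geodesic sphere of radius $r$ has
\begin{equation}\label{model}
h=\coth r\; I+\tanh r\;\eta\otimes T,\qquad H=(2n-1)\coth r+\tanh r .
\end{equation}
In particular it is not umbilical. Letting $r\to\infty$ we get the shape operator of the horospheres
$$
h_\infty=I+\eta\otimes T .
$$
A bounded domain is \emph{horospherically convex} if each of its boundary points lies on the boundary of a horoball containing the domain. If the boundary is smooth, this implies $h\geq h_\infty$ as quadratic forms.

The mean curvature in \eqref{model} decreases from $\infty$ to $2n$ as $r$ increases. By touching $M$ from outside with a geodesic sphere, we see that a closed solution of \eqref{cmc} has $H>2n$ for one of the two choices of $N$. We always make this choice, and \emph{we denote by $r$ the radius of the geodesic spheres with mean curvature $H$}. Our main result is the following.

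\begin{theorem}\label{Tuno}
Fix $n\geq 2$. Let $M$ be a closed connected immersed hypersurface of $\CH$ with constant mean curvature $H$. If
\begin{equation}\label{convex}
h\geq \tanh r\; h_\infty\qquad\mbox{ on }M,
\end{equation}
then $M$ is a geodesic sphere of radius $r$. In particular, geodesic balls are the only smooth bounded horospherically convex domains of $\CH$ whose boundary has constant mean curvature.
\end{theorem}

Since $H\tanh r<2n$, condition \eqref{convex} also holds whenever all the principal curvatures are at least $4n/H$. In the second result we make no convexity assumption. Given $o\in\CH$, we denote by $R$ the distance from $o$ and by $\de_R$ its gradient.

\begin{theorem}\label{Tdue}
Fix $n\geq 2$. Let $M$ be a closed connected immersed hypersurface of $\CH$ with constant mean curvature $H$. If there is a point $o\notin M$ such that
\begin{equation}\label{star}
\la \de_R,N\ra\geq \tanh r\qquad\mbox{ on }M,
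\end{equation}
then $M$ is a geodesic sphere of radius $r$.
\end{theorem}

Both theorems are consequences of the more general Theorem \ref{Tgeneral} below. We do not solve the full Aleksandrov problem: our argument does not reach hypersurfaces which are only embedded, nor those which satisfy \eqref{convex} or \eqref{star} with $0$ in place of $\tanh r$.

\vskip 0.4cm

\noindent The uniqueness results for \eqref{cmc} that we know of in the literature rest on hypotheses of a different nature. Miquel \cite{Mi} and X. Wang \cite{Wa} treated Hopf hypersurfaces, for which $T$ is assumed to be a principal direction at every point. In particular it is proved in \cite{Wa} that a closed embedded Hopf hypersurface of constant mean curvature is a geodesic sphere. Hypersurfaces with symmetries were studied by Fornari, Frensel and Ripoll \cite{FFR}. The recent preprint of Kalaj \cite{Ka} deals with the Gromov--Ros conjecture, which concerns the minimizers of the isoperimetric problem, whereas \eqref{cmc} describes all its critical points. The Hopf condition is a further system of equations, while \eqref{convex} and \eqref{star} are inequalities which the geodesic spheres satisfy strictly. To our knowledge, even the horospherically convex case of the problem was open.

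\vskip 0.4cm

\noindent Our use of a weighted sum of squares has a precedent in the work of Martino and Tralli \cite{MT} on overdetermined problems in the Heisenberg group. There the Hessian of the model solution is not a multiple of the identity, so the argument of Weinberger \cite{We} cannot be copied. They introduce instead a weighted P-function whose subLaplacian is a sum of squares measuring the distance from the model, with coefficients depending on the position. By \eqref{model} we face a similar obstacle. We subtract from $h$ the shape operator of the model, we split the difference according to $J$ and $T$, and we look for position-dependent weights for which the divergence of a suitable field is quadratic in this difference. In our case the field is not the gradient of a P-function. It is a combination of four vector fields, whose coefficients are chosen so that all the linear terms cancel. This kind of combination, and the way the mixed terms are absorbed afterwards, are modelled on the identity of Jerison and Lee \cite{JL} for the CR Yamabe equation. A complex form of the Codazzi equations was used in $\C^n$ by Monti and Morbidelli \cite{MM}, and a theorem of Jellett type for the Levi curvature in $\C^2$ is proved in \cite{MTj}.

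\vskip 0.4cm

\noindent In Section \ref{sec2} we fix a normalization, and we differentiate the second fundamental form and the position vector in a moving frame. Section \ref{sec3} contains the divergence identity and the study of its sign. The theorems are proved in Section \ref{sec4}.

\subsection{Motivations}\label{motiv}

In the real hyperbolic space the Aleksandrov theorem can be proved by reflections, or by the Minkowski formulas associated with the conformal field $\sinh R\,\de_R$. In $\CH$ there are no totally geodesic real hypersurfaces to reflect across, and no radial conformal field. The closest substitute for the latter is the gradient of the K\"ahler potential $\Phi=\log\cosh R$. The Hessian of $\Phi$ has the eigenvalue $1-\tanh^2R$ along $\de_R$, the eigenvalue $1+\tanh^2R$ along $J\de_R$, and the eigenvalue $1$ in the other directions. Hence $\Delta\Phi=2n$. If $M=\de\Omega$ solves \eqref{cmc}, the divergence theorem on $M$ and then on $\Omega$ gives
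\begin{equation}\label{mink}
2nH\,|\Omega|=\int_M\left(2n-1+(N\Phi)^2-(T\Phi)^2\right)\geq (2n-2)\,|M|.
\end{equation}
The term $(T\Phi)^2$ has no analogue in the real case, and it prevents \eqref{mink} from giving a sharp lower bound for the volume. It is therefore natural to look for an identity which treats the direction $T$ separately from the start. We will use \eqref{mink} only for a rough estimate of the inradius.

\section{Preliminaries: moving frames and Codazzi equations}\label{sec2}

From now on $M$ is as in \eqref{cmc}, and we put
$$
k=\tanh^2r\in(0,1).
$$
We multiply the metric by $1/k$, and we keep the same symbols for the rescaled quantities. The holomorphic sectional curvature becomes $-4k$, the mean curvature becomes $H=2n-1+k$, and the shape operator of the model becomes $I+k\,\eta\otimes T$. Thus \eqref{cmc} says that the tensor
$$
E=h-I-k\,\eta\otimes T
$$
is trace-free. The hypotheses \eqref{convex} and \eqref{star} read respectively
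\begin{equation}\label{rescaled}
h\geq k\,h_\infty\qquad\mbox{and}\qquad \la\de_R,N\ra\geq\sqrt k,
\end{equation}
where $h_\infty$ still stands for $I+\eta\otimes T$.

\vskip 0.4cm

\noindent Let $(\cdot,\cdot)$ be a Hermitian form of signature $(n,1)$ on $\C^{n+1}$, linear in the first argument. Points of $\CH$ are represented, up to a phase, by vectors $X$ with $(X,X)=-1/k$. The tangent space at such a point is $X^\perp$, with metric $\re(\cdot,\cdot)$ and $J=i$. Locally on $M$ we choose a lift $X$ and a unitary basis $e_1,\ldots,e_{n-1},N$ of $X^\perp$, so that $T=iN$. Greek indices run from $1$ to $n-1$, and repeated indices are summed. We identify a horizontal vector $v=v_\a e_\a$ with the column of its components, so that $(u,v)=u_\a\bar v_\a$.

Since the products between the vectors of the frame are constant, we can write
\begin{equation}\label{frame}
\begin{aligned}
dX&=i\chi X+\omega_\a e_\a+i\eta N,\\
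de_\a&=k\bar\omega_\a X+i(\chi+\eta)e_\a+\varpi_{\b\a}e_\b-(\bar\omega_\a+\bar\phi_\a)N,\\
dN&=-ik\eta X+(\omega_\a+\phi_\a)e_\a+i\left(\chi+(1+k)\eta+\psi\right)N,
\end{aligned}
\end{equation}
where $\chi,\psi$ are real $1$-forms, $\omega_\a,\phi_\a$ are complex $1$-forms, and $\varpi$ is a skew-Hermitian matrix of $1$-forms. The Levi-Civita derivative of a field $Z\in X^\perp$ is the projection of $dZ-i\chi Z$ onto $X^\perp$. Therefore the last line of \eqref{frame} gives $E=\phi_\a\otimes e_\a+\psi\otimes T$. As $E$ is symmetric and trace-free, we have
\begin{equation}\label{blocks}
\phi_\a=L_{\a\b}\omega_\b+C_{\a\b}\bar\omega_\b+b_\a\eta,\qquad \psi=\re(\bar b_\b\omega_\b)+a\eta,\qquad a=-2\ell,
\end{equation}
with $L$ Hermitian, $C$ complex symmetric, and $\ell=L_{\a\a}$. The maps $v\mapsto Lv$ and $v\mapsto C\bar v$ are the complex linear and antilinear parts of the horizontal block of $E$, and $ET=b+aT$.

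We denote by $D$ the covariant exterior derivative defined by $\varpi$. Thus $Dv=dv+\varpi v$, $DL=dL+\varpi L-L\varpi$, $DC=dC+\varpi C+C\varpi^t$, and $D=d$ on scalars. It commutes with contractions. For any such quantity $f$ we write
$$
Df=f_{,\b}\,\omega_\b+f_{,\bar\b}\,\bar\omega_\b+f_{,0}\,\eta .
$$
In horizontal directions $D$ is the horizontal part of the Levi-Civita connection $\nabla$ of $M$. Moreover $\nabla_TT=ib$, and $\dv T=0$ by the symmetry of $h$. Hence, for a horizontal field $v$ and a real function $f$,
\begin{equation}\label{div}
\dv(v+fT)=2\re\left(v_{\a,\a}+\tfrac i2(v,b)\right)+f_{,0}.
\end{equation}

\begin{lemma}\label{codazzi}
The following identities hold on $M$:
\begin{align}
L_{\a\b,\a}&=\ell_{,\b}+\tfrac i2\,\overline{\left(Lb-(n-2+\ell)b\right)_\b}\,,\label{c1}\\
C_{\a\b,\a}&=\ell_{,\bar\b}+\tfrac i2\left(C\bar b-2Lb-(n+1+\ell)b\right)_\b,\label{c2}\\
b_{\b,0}&=2a_{,\bar\b}+i\left((1-k-a)b+3Lb-3C\bar b\right)_\b,\label{c3}\\
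\dv(ET)&=0.\label{c4}
\end{align}
\end{lemma}

\begin{proof}
Put $G=I+L$ and
$$
\Lambda=\tfrac i2\left(\omega_\a\wedge\bar\phi_\a+\phi_\a\wedge\bar\omega_\a\right)=iL_{\g\b}\,\omega_\b\wedge\bar\omega_\g+\tfrac i2\,\eta\wedge\left(b_\g\bar\omega_\g-\bar b_\g\omega_\g\right).
$$
By \eqref{frame}, the equation $d^2X=0$ gives
\begin{equation}\label{first}
d\chi=-ik\,\omega_\a\wedge\bar\omega_\a,\qquad D\omega_\a=i\eta\wedge\phi_\a,\qquad d\eta=i\omega_\a\wedge\bar\omega_\a+\Lambda,
\end{equation}
and then $d^2N=0$ gives
\begin{equation}\label{second}
D\phi_\a=i\psi\wedge(\omega_\a+\phi_\a)-i(1-k)\eta\wedge\phi_\a,\qquad d\psi=i\phi_\a\wedge\bar\phi_\a+(1-k)\Lambda .
\end{equation}
On the other hand, \eqref{blocks} and \eqref{first} yield
$$
D\phi_\a=DL_{\a\b}\wedge\omega_\b+DC_{\a\b}\wedge\bar\omega_\b+Db_\a\wedge\eta+i\eta\wedge\left(L_{\a\b}\phi_\b-C_{\a\b}\bar\phi_\b\right)+b_\a\, d\eta .
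$$
We compare the coefficients of $\omega_\g\wedge\omega_\b$, $\omega_\b\wedge\bar\omega_\g$ and $\eta\wedge\omega_\b$ in the two expressions of $D\phi_\a$. We find
\begin{align*}
L_{\a\b,\g}-L_{\a\g,\b}&=\tfrac i2\left(\bar b_\g G_{\a\b}-\bar b_\b G_{\a\g}\right),\\
C_{\a\g,\b}-L_{\a\b,\bar\g}&=-ib_\a G_{\g\b}+\tfrac i2\left(\bar b_\b C_{\a\g}-b_\g G_{\a\b}\right),\\
b_{\a,\b}-L_{\a\b,0}&=i\left(L^2-C\bar C+(1-k)L-aG\right)_{\a\b}.
\end{align*}
Contracting $\a$ with $\g$ in the first line gives \eqref{c1}, and contracting $\a$ with $\b$ in the second gives \eqref{c2}. The trace of the third line gives $\re b_{\a,\a}=\ell_{,0}$. By \eqref{div} we deduce $\dv(b+aT)=2\ell_{,0}+a_{,0}=0$, which is \eqref{c4}. Finally, the coefficient of $\eta\wedge\bar\omega_\b$ in the second equation of \eqref{second} is
$$
-a_{,\bar\b}+\tfrac12 b_{\b,0}+\tfrac i2\left(ab+C\bar b-Lb\right)_\b=i\left(Lb-C\bar b\right)_\b+\tfrac i2(1-k)b_\b,
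$$
which is \eqref{c3}.
\end{proof}

We now introduce the weights. Fix $o\in\CH$, represented by a constant vector $O$ with $(O,O)=-1/k$, and decompose
$$
O=\rho X-\zeta-\sigma N,\qquad \zeta=\zeta_\a e_\a,\qquad q=\left(|\zeta|^2+|\sigma|^2\right)^{\frac12}.
$$
If the phase of $O$ is chosen so that $\rho>0$, then $O=\cosh(\sqrt kR)X-k^{-\frac12}\sinh(\sqrt kR)\,\de_R$. Hence, for any choice of the phase,
\begin{equation}\label{radial}
|\rho|^2=1+kq^2,\qquad q=\frac{\sinh(\sqrt kR)}{\sqrt k}\geq R,\qquad \bar\rho\,(\zeta+\sigma N)=|\rho|\,q\,\de_R .
\end{equation}
With $\mu=\rho-k\sigma$, we define
\begin{equation}\label{weights}
s+it=\sigma\bar\rho,\qquad w=\re(\sigma\bar\mu)=s-k|\sigma|^2,\qquad S=\re\left((\sigma-\rho)\bar\mu\right),\qquad P=\bar\mu\,\zeta .
\end{equation}
The real functions $s,t,w,S$ and the horizontal field $P$ do not depend on the frame, so they are defined and smooth on the whole of $M$. By \eqref{radial}, $s=|\rho|\,q\,\la\de_R,N\ra$ plays the role of the support function.

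\begin{lemma}\label{position}
We have
\begin{align}
DP&=-(\sigma-\rho)\bar\mu\,\omega-i(1-k)P\,\eta-\sigma\bar\mu\,\phi-k\left((\phi,\zeta)+i\bar\sigma\psi\right)\zeta,\label{DP}\\
dt&=\im\left(\bar\mu(\zeta,\omega)+\bar\rho(\zeta,\phi)\right)-S\eta-s\psi,\label{dt}
\end{align}
and
\begin{equation}\label{grads}
\nabla s=h(\bar\rho\zeta+tT)+k\bar\sigma\zeta,\qquad \tfrac12\nabla|\sigma|^2=h(\bar\sigma\zeta)+tT,\qquad \tfrac12\nabla q^2=\bar\rho\zeta+tT .
\end{equation}
\end{lemma}

\begin{proof}
Let $\DD=D+i(\chi+\eta)$. By \eqref{frame}, the components of the equation $dO=0$ are
$$
\DD\rho=k(\zeta,\omega)+i\mu\eta,\qquad \DD\zeta=-(\sigma-\rho)\omega-\sigma\phi,\qquad \DD\sigma=(\zeta,\omega+\phi)+i\mu\eta-i\sigma\psi .
$$
In particular $\DD\mu=-k(\zeta,\phi)+i(1-k)\mu\eta+ik\sigma\psi$. Now \eqref{DP} follows from $DP=\bar\mu\,\DD\zeta+\overline{\DD\mu}\,\zeta$. In the same way
$$
d(\sigma\bar\rho)=\bar\rho(\zeta,\omega+\phi)+k\sigma(\omega,\zeta)+i(\mu\bar\rho-\sigma\bar\mu)\eta-i\sigma\bar\rho\,\psi .
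$$
The imaginary part of this identity is \eqref{dt}. Its real part is the first formula in \eqref{grads}, because $\re\left(i(\mu\bar\rho-\sigma\bar\mu)\right)=(1+k)t$. The other two formulas follow from $\frac12d|\sigma|^2=\re(\bar\sigma\,\DD\sigma)$ and $\frac k2\,dq^2=\re(\bar\rho\,\DD\rho)$.
\end{proof}

\section{A weighted vector field and its divergence}\label{sec3}

We associate with $M$ and $o$ the tangent vector field
\begin{equation}\label{defW}
W=(n-k)\,C\bar P+(n+k)\,LP+n\re(b,P)\,T+(n+k)\,t\,ET .
\end{equation}
It is globally defined and linear in $E$. For a horizontal vector $v$ and a complex number $\lambda$ we use the notation
$$
[v]_\lambda=\re\left(i\lambda\,(v,\zeta)\right).
$$
This expression is real linear in both $v$ and $\lambda$, and $\re\left(i(v,P)\right)=[v]_\mu=-\re\left(i(P,v)\right)$. Norms of matrices are Hilbert--Schmidt norms.

\begin{lemma}\label{identity}
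On any hypersurface of constant mean curvature $2n-1+k$ we have $\dv W=-2Q$, where
\begin{align}\label{defQ}
Q={}&(n-k)\left(w|C|^2+k|C\bar\zeta|^2\right)+(n+k)\left(w|L|^2+k|L\zeta|^2\right)\\
&+\frac n2\left(w|b|^2+k|(b,\zeta)|^2\right)+\frac{n+k}{2}\,s\left(|b|^2+a^2\right)\notag\\
&-k\,[C\bar b]_{n\sigma-\frac\mu2}-k\,[Lb]_{(n+k)\sigma+\frac\mu2}-k\left(n+\frac k2\right)[ab]_\sigma .\notag
\end{align}
\end{lemma}

\begin{proof}
By \eqref{blocks}, the components of \eqref{DP} are
\begin{align*}
P_{\a,\b}&=-(\sigma-\rho)\bar\mu\,\delta_{\a\b}-\sigma\bar\mu L_{\a\b}-k\zeta_\a\overline{(L\zeta)_\b}-\tfrac{ik}2\bar\sigma\zeta_\a\bar b_\b,\\
P_{\a,\bar\b}&=-\sigma\bar\mu C_{\a\b}-k\zeta_\a(C\bar\zeta)_\b-\tfrac{ik}2\bar\sigma\zeta_\a b_\b,\\
P_{\a,0}&=-i(1-k)P_\a-\sigma\bar\mu\, b_\a-k(b,\zeta)\zeta_\a-ika\bar\sigma\zeta_\a .
\end{align*}
Put $\Gamma=\re(\ell_{,\b}P_\b)=\re(\ell_{,\bar\b}\bar P_\b)$. We compute the divergence of each of the four fields in \eqref{defW}, using \eqref{div} and $\ell=-a/2$. From \eqref{c2} we obtain
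\begin{align}\label{d1}
\tfrac12\dv(C\bar P)&=\re\left(C_{\a\b,\a}\bar P_\b+C_{\a\b}\overline{P_{\b,\bar\a}}+\tfrac i2(C\bar b,P)\right)\notag\\
&=\Gamma-\tfrac{n+1}2[b]_\mu+\left[C\bar b-Lb+\tfrac a4b\right]_\mu+\tfrac k2[C\bar b]_\sigma-w|C|^2-k|C\bar\zeta|^2 .
\end{align}
From \eqref{c1} we obtain
\begin{align}\label{d2}
\tfrac12\dv(LP)&=\re\left(L_{\a\b,\a}P_\b+L_{\a\b}P_{\b,\a}+\tfrac i2(P,Lb)\right)\notag\\
&=\Gamma+\tfrac{n-2}2[b]_\mu+\tfrac12Sa-\left[Lb+\tfrac a4b\right]_\mu+\tfrac k2[Lb]_\sigma-w|L|^2-k|L\zeta|^2 .
\end{align}
From \eqref{c3} we obtain
\begin{align}\label{d3}
\dv\left(\re(b,P)\,T\right)&=\re\left((b_{,0},P)+(b,P_{,0})\right)\notag\\
&=-4\Gamma+2(1-k)[b]_\mu+\left[3Lb-3C\bar b-ab\right]_\mu+k[ab]_\sigma\notag\\
&\quad-w|b|^2-k|(b,\zeta)|^2 .
\end{align}
On the vector $ET$ the forms $\omega,\eta,\phi,\psi$ take the values $b$, $a$, $Lb+C\bar b+ab$ and $|b|^2+a^2$. Hence \eqref{c4} and \eqref{dt} give
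\begin{equation}\label{d4}
\dv(t\,ET)=[b]_\mu-Sa+\left[Lb+C\bar b+ab\right]_\rho-s\left(|b|^2+a^2\right).
\end{equation}
To form $\frac12\dv W$ we multiply \eqref{d1}, \eqref{d2}, \eqref{d3}, \eqref{d4} by $n-k$, $n+k$, $\frac n2$, $\frac{n+k}2$ respectively, and we add. The terms $\Gamma$ and $Sa$ cancel. So does $[b]_\mu$, since
$$
-\frac{(n+1)(n-k)}2+\frac{(n-2)(n+k)}2+n(1-k)+\frac{n+k}2=0 .
$$
Using $\rho=\mu+k\sigma$, the subscripts of the remaining brackets add up as follows:
\begin{align*}
C\bar b:&\quad (n-k)\left(\mu+\tfrac k2\sigma\right)-\tfrac{3n}2\mu+\tfrac{n+k}2\rho=k\left(n\sigma-\tfrac\mu2\right),\\
Lb:&\quad -2n\mu+\tfrac k2(n+k)\sigma+\tfrac{3n}2\mu+\tfrac{n+k}2\rho=k\left((n+k)\sigma+\tfrac\mu2\right),\\
ab:&\quad -\tfrac k2\mu-\tfrac n2\mu+\tfrac{nk}2\sigma+\tfrac{n+k}2\rho=k\left(n+\tfrac k2\right)\sigma .
\end{align*}
The other terms are the opposites of those in the first two lines of \eqref{defQ}.
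\end{proof}

If we formally put $k=0$ in \eqref{defQ} we get $Q=\frac n2\,s\,|E|^2$, which is the integrand in Jellett's theorem. For $k>0$ there are three mixed terms, all containing $b$. The next result shows that they can be absorbed.

\begin{corollary}\label{sign}
Suppose that at a point of $M$ we have
\begin{equation}\label{hyp}
w>0,\qquad w\geq\frac k2|\zeta|^2,\qquad w\left(w+k|\zeta|^2\right)\geq\frac{k^2|\zeta|^2}{5n^2}.
\end{equation}
Then $Q\geq0$ at that point, with equality only if $E=0$.
\end{corollary}

\begin{proof}
Note that $s=w+k|\sigma|^2>0$. If $b=0$ or $\zeta=0$, the last line of \eqref{defQ} vanishes and the statement is clear. It is therefore enough to prove that $Q\geq\frac29w|b|^2$ when $\zeta\neq0$. In this case we put
$$
\Upsilon=k+\frac{w}{|\zeta|^2}\geq\frac{3k}2 .
$$
Then $w|C|^2+k|C\bar\zeta|^2\geq\Upsilon|C\bar\zeta|^2$ and $w|L|^2+k|L\zeta|^2\geq\Upsilon|L\zeta|^2$. Since $C$ is symmetric and $L$ is Hermitian, we also have $|[C\bar b]_\lambda|\leq|\lambda||C\bar\zeta||b|$ and $|[Lb]_\lambda|\leq|\lambda||L\zeta||b|$. Completing two squares, we see that the sum of the terms of $Q$ which contain $C$ or $L$ is at least $-A|b|^2$, where
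\begin{align*}
A&=\frac{k^2}{4\Upsilon}\left(\frac{|n\sigma-\frac\mu2|^2}{n-k}+\frac{|(n+k)\sigma+\frac\mu2|^2}{n+k}\right)\\
&=\frac{k^2}{4\Upsilon}\left(\frac{2n^2-k^2}{n-k}|\sigma|^2-\frac{k\,w}{n-k}+\frac{n\,|\mu|^2}{2(n^2-k^2)}\right)
\leq\frac{k^2}{4\Upsilon}\left(\frac73(n+k)|\sigma|^2+\frac{2|\mu|^2}{3n}\right).
\end{align*}
In the last step we used $n\geq2$ and $k<1$. By \eqref{radial} and the second condition in \eqref{hyp},
$$
|\mu|^2=1+k(1-k)|\sigma|^2+k|\zeta|^2-2kw\leq1+k(1-k)q^2\leq1+\frac{q^2}4 .
$$
The third condition in \eqref{hyp} says that $\frac{k^2}{6n\Upsilon}\leq\frac{5n}6w$. Together with $\frac{k^2}{4\Upsilon}\leq\frac k6$, this gives
\begin{equation}\label{boundA}
A\leq\frac7{18}(n+k)k|\sigma|^2+\frac{5n}6w+\frac{kq^2}{72}\leq\frac{n+k}2\,k|\sigma|^2+\left(\frac{5n}6+\frac1{36}\right)w .
\end{equation}
For the last mixed term we use $(n+\frac k2)^2=n(n+k)+\frac{k^2}4$, and we get
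\begin{align*}
k\left(n+\frac k2\right)\left|[ab]_\sigma\right|&\leq\frac{n+k}2\,k|\sigma|^2a^2+\left(\frac{nk}2+\frac{k^3}{8(n+k)}\right)|(b,\zeta)|^2\\
&\leq\frac{n+k}2\,s\,a^2+\frac{nk}2|(b,\zeta)|^2+\frac1{12}w|b|^2 .
\end{align*}
Inserting this estimate and \eqref{boundA} in \eqref{defQ}, we conclude that
$$
Q\geq\left(\frac n2w+\frac{n+k}2\left(w+k|\sigma|^2\right)-A-\frac w{12}\right)|b|^2\geq\left(\frac n6-\frac19\right)w|b|^2\geq\frac29w|b|^2 .\qedhere
$$
\end{proof}

It remains to understand when \eqref{hyp} holds. We will use twice the following consequence of \eqref{radial}:
\begin{equation}\label{elementary}
q\left(|\rho|-\sqrt k\,q\right)=\frac{q}{|\rho|+\sqrt k\,q}\geq\frac{q}{1+2\sqrt k\,q}.
\end{equation}

\begin{lemma}\label{center}
Let $M$ be the boundary of a bounded geodesically convex domain $\Omega$, with mean curvature $2n-1+k$ and $h\geq k\,h_\infty$. Then there is a point $o\in\Omega$ such that
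$$
w\geq\frac k2|\zeta|^2+\frac1{4n+2}\qquad\mbox{ on }M.
$$
\end{lemma}

\begin{proof}
We first show that the inradius $\delta$ of $\Omega$ is at least $\frac1{4n}$. We may assume $\delta\leq\frac12$. Every point of $\Omega$ is reached from a nearest point of $M$ along an inner normal geodesic of length at most $\delta$, with no focal points in its interior. Along such a geodesic the mean curvature $H_\tau$ of the parallel hypersurface at distance $\tau$ satisfies
$$
\frac{d}{d\tau}H_\tau=|h_\tau|^2+\mathrm{Ric}(N,N)\geq-(2n+2)k .
$$
Thus $H_\tau\geq2n-1-(n+1)\geq0$ for $\tau\leq\frac12$, and the Jacobian of the normal exponential map is at most $1$. It follows that $|\Omega|\leq\delta|M|$. The inequality between the first and the last member of \eqref{mink} is scale invariant, and $H<2n$ in our normalization. Therefore $\delta\geq\frac{n-1}{nH}\geq\frac1{4n}$.

Let $o$ be the center of a largest ball contained in $\Omega$. By \eqref{radial} we have $q\geq\frac1{4n}$ on $M$. For $\theta\in[0,k]$ we consider the function
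$$
F_\theta=s-\frac\theta2\left(|\sigma|^2+q^2\right)=s-\theta|\sigma|^2-\frac\theta2|\zeta|^2 .
$$
Since $F_k=w-\frac k2|\zeta|^2$, we have to prove that $\min_MF_k\geq\frac1{4n+2}$. With $Y=(\bar\rho-\theta\bar\sigma)\zeta+tT$, the formulas \eqref{grads} give
$$
\nabla F_\theta=(h-\theta h_\infty)Y+(k-\theta^2)\,\bar\sigma\zeta,
$$
and so
\begin{equation}\label{critical}
\la\nabla F_\theta,Y\ra=\la(h-\theta h_\infty)Y,Y\ra+(k-\theta^2)\left(s-\theta|\sigma|^2\right)|\zeta|^2 .
\end{equation}
Suppose that $\theta<k$ and $\min_MF_\theta\geq0$, and consider a minimum point. There the left hand side of \eqref{critical} vanishes, the last term is nonnegative, and $h-\theta h_\infty$ is positive definite. Hence $Y=0$. As $|\rho|>\sqrt k|\sigma|\geq\theta|\sigma|$, this means $\zeta=0$ and $t=0$. Since $s\geq0$, we get $|\sigma|=q$ and $s=|\rho|q$. By \eqref{elementary},
$$
\min_MF_\theta=q\left(|\rho|-\theta q\right)\geq\frac q{1+2q}\geq\frac1{4n+2}.
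$$
Thus the continuous function $\theta\mapsto\min_MF_\theta$ takes no value in $[0,\frac1{4n+2})$ for $\theta\in[0,k)$. At $\theta=0$ it is nonnegative, because $\la\de_R,N\ra\geq0$ by the convexity of $\Omega$. It is then at least $\frac1{4n+2}$ on $[0,k)$, and by continuity also at $\theta=k$.
\end{proof}

\section{Main results}\label{sec4}

We keep the normalization of Section \ref{sec2}, and we begin with the general statement announced in the Introduction.

\begin{theorem}\label{Tgeneral}
Fix $n\geq2$. Let $M$ be a closed connected immersed hypersurface of constant mean curvature $2n-1+k$ in the complex hyperbolic space of holomorphic sectional curvature $-4k$, with $0<k<1$. Assume that there is a point $o$ for which \eqref{hyp} holds everywhere on $M$. Then $M$ is a geodesic sphere.
\end{theorem}

\begin{proof}
By Lemma \ref{identity} and the divergence theorem we have $\int_MQ=0$. Corollary \ref{sign} then gives $E\equiv0$, that is $\phi_\a=\psi=0$. The first and third equations in \eqref{frame} now imply
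$$
d(X-N)=i(\chi+k\eta)(X-N).
$$
Hence the complex line spanned by $X-N$ is locally constant. It does not depend on the frame, so it is constant on $M$. Since $(X-N,X-N)=1-\frac1k<0$, this line is a point $o'$ of $\CH$, represented by $(1-k)^{-\frac12}(X-N)$. By \eqref{radial}, the distance $R'$ from $o'$ satisfies $\cosh^2(\sqrt kR')=(1-k)^{-1}$ on $M$. Therefore $M$ is immersed in a geodesic sphere centered at $o'$. The immersion is a covering because $M$ is closed, and it is a diffeomorphism because $S^{2n-1}$ is simply connected.
\end{proof}

The two theorems of the Introduction follow by checking \eqref{hyp}. In both cases the sphere has radius $r$ in the original metric, by \eqref{model}.

\begin{proof}[Proof of Theorem \ref{Tuno}]
By \eqref{rescaled} we have $h\geq k\,h_\infty>0$. We use a theorem of Alexander \cite{Al}: in a complete simply connected manifold of nonpositive sectional curvature and dimension at least $3$, a closed connected immersed hypersurface with positive definite second fundamental form is embedded as the boundary of a convex body. We can then choose $o$ as in Lemma \ref{center}. The first two conditions in \eqref{hyp} are immediate, and the third holds because
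$$
w\left(w+k|\zeta|^2\right)\geq\frac{k|\zeta|^2}{4n+2}\geq\frac{k^2|\zeta|^2}{5n^2}.
$$
Theorem \ref{Tgeneral} shows that $M$ is a geodesic sphere. For the last assertion it is enough to recall that, in the original metric, the boundary of a horospherically convex domain satisfies $h\geq h_\infty\geq\tanh r\;h_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdue}]
Since $o\notin M$ we have $q>0$, and \eqref{rescaled} gives $s\geq\sqrt k\,|\rho|\,q$. By \eqref{elementary},
$$
w=s-kq^2+k|\zeta|^2\geq k|\zeta|^2+\frac{\sqrt k\,q}{1+2\sqrt k\,q}.
$$
This proves the first two conditions in \eqref{hyp}. Put $y=\sqrt k\,|\zeta|\leq\sqrt k\,q$. Then
$$
w\geq y^2+\frac y{1+2y}\geq\frac y2,
$$
as one sees by keeping the first summand if $y\geq\frac12$ and the second one otherwise. Hence $w^2\geq\frac k4|\zeta|^2$, which implies the third condition. The conclusion follows from Theorem \ref{Tgeneral}.
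\end{proof}

\end{document}
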